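# Drinfeld's commutor and Kashiwara's involution beyond finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamnitzer and Tingley proved that, in finite type, Drinfeld's unitarized R-matrix preserves crystal lattices and reduces to the crystal commutor up to signs. We prove this for all symmetrizable Kac–Moody algebras, and more generally for generalized Kac–Moody (Borcherds) algebras. We then remove the limit. At generic $q$, the commutor is given on singular vectors by Kashiwara's anti-involution, and it permutes an explicit lift of the crystal basis up to signs. The same holds for the reversal of any number of tensor factors. Finally, we classify all solutions of the cactus relation, both for modules and for crystals.

## 1. Introduction

### 1.1. Previous results

A *cactus constraint* on a monoidal category is a natural isomorphism $\tau_{M,N}:M\otimes N\to N\otimes M$ satisfying
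$$\tau_{N\otimes M,W}(\tau_{M,N}\otimes1)=\tau_{M,W\otimes N}(1\otimes\tau_{N,W}).$$
It is a *coboundary structure* if also $\tau_{N,M}\tau_{M,N}=1$. To my knowledge, the best previous results are the following.

* In finite type, Kamnitzer and Tingley [KT2, Theorem 9.2] proved that Drinfeld's coboundary structure $\sigma^{dr}$ [D] preserves crystal lattices. They showed that modulo $q^{-1}$ it is the crystal commutor of Henriques and Kamnitzer [HK], up to explicit signs.
* In [KT1] they described the crystal commutor by Kashiwara's involution. This description makes sense for symmetrizable Kac–Moody algebras. Savage [S] proved, using quiver varieties and folding, that it gives a coboundary structure in that generality.
* In finite type, Neshveyev and Tuset [NT] classified invariant 2-cocycles. By Lemma 3.1 below, this amounts to classifying cactus constraints on modules.

The proof in [KT2] uses the longest element of the Weyl group. Tingley proposed the extension to Kac–Moody algebras as a goal in [T1, §3.4] and [T2, §5, Motivation 1]. Savage's theorem concerns crystals and does not compare them with the R-matrix.

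### 1.2. Setting

Let $I$ be finite. Let $(a_{ij})_{i,j\in I}$ be an integer matrix with $a_{ii}\in\{2,0,-2,-4,\dots\}$, with $a_{ij}\le0$ for $i\ne j$, and with $d_ia_{ij}=d_ja_{ji}$ for some positive integers $d_i$. An index $i$ is *real* if $a_{ii}=2$ and *imaginary* otherwise. The Kac–Moody case is the case where all indices are real.

As in [JKK], fix a weight lattice $P$ of finite rank, with linearly independent simple roots $\alpha_i$, coroots $h_i$ and fundamental weights $\Lambda_i$. Fix a rational symmetric form with $(\alpha_i,\lambda)=d_i\lambda(h_i)$. Write $P^+$ for the dominant weights, $Q$ for the root lattice, and $|\beta|$ for the height of $\beta\in Q$. Put $\rho=\sum_i\frac{a_{ii}}2\Lambda_i$ and $t(\xi)=\frac12(\xi,\xi)+(\xi,\rho)$. Then
$$t(\xi+\eta)=t(\xi)+t(\eta)+(\xi,\eta),\qquad t(\xi-\alpha_i)=t(\xi)-(\xi,\alpha_i).\tag{1}$$

Let $U$ be the associated quantum group over $\mathbb K=\mathbb Q(q)$. The element $K_i$ acts on weight $\xi$ by $q^{(\alpha_i,\xi)}$, and the coproduct is that of [KT2]:
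$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.$$
Let $U^\pm_\beta$ be the part of $U^\pm$ of weight $\pm\beta$. Let $*$ be the $\mathbb K$-linear anti-automorphism of $U^-$ fixing each $F_i$.

Let $\mathcal O$ be the category $\mathcal O_{int}$ of [JKK]. Its simple objects are the modules $V(\lambda)$, $\lambda\in P^+$, with highest weight vectors $v_\lambda$. Crystal bases are taken at $q=\infty$, over the ring $\mathcal A_\infty\subset\mathbb K$ of functions regular there. The *residue* of an element of a lattice $L$ is its class modulo $q^{-1}L$.

For $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)$ put $V(\boldsymbol\lambda)=V(\lambda_1)\otimes\dots\otimes V(\lambda_n)$, with crystal basis $(L(\boldsymbol\lambda),B(\boldsymbol\lambda))$. Its $V(\nu)$-isotypic component has *depth* $\sum_k\lambda_k-\nu$.

Let $\check R=\mathrm{Flip}\circ R$ be the braiding. On the $V(\nu)$-isotypic component of $V(\lambda)\otimes V(\mu)$, define
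$$\sigma^{dr}=q^{t(\lambda)+t(\mu)-t(\nu)}\check R,\qquad \sigma=(-1)^{|\lambda+\mu-\nu|}\sigma^{dr}.\tag{2}$$
Extend both to $\mathcal O$ by naturality. The first is Drinfeld's commutor, as in [KT2, §4.3].

A cactus constraint $\tau$ defines reversal maps $s_n^\tau:M_1\otimes\dots\otimes M_n\to M_n\otimes\dots\otimes M_1$ by
$$s_1^\tau=1,\qquad s_n^\tau=\tau_{M_1,\,M_n\otimes\dots\otimes M_2}\circ(1\otimes s_{n-1}^\tau).$$
Write $s_n$ and $s_n^{dr}$ for the reversals defined by $\sigma$ and $\sigma^{dr}$. We will see that $s_n^{dr}=(-1)^{|\beta|}s_n$ in depth $\beta$.

For $M\in\mathcal O$, let $H(M)=\bigcap_i\ker E_i$ be the space of singular vectors. By semisimplicity, $M=H(M)\oplus\sum_iF_iM$. Let $m\mapsto[m]$ be the projection onto $H(M)$. It commutes with module maps. For $x_1,\dots,x_{n-1}\in U^-$, put
$$w(x_1,\dots,x_{n-1})=v_{\lambda_1}\otimes x_1\bigl(v_{\lambda_2}\otimes x_2(\cdots\otimes x_{n-1}v_{\lambda_n})\bigr),$$
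$$\langle\lambda_1,x_1,\lambda_2,\dots,x_{n-1},\lambda_n\rangle=[w(x_1,\dots,x_{n-1})].$$

### 1.3. Results

**Theorem A (closed formula).** The vectors $\langle\lambda_1,x_1,\dots,x_{n-1},\lambda_n\rangle$ span $H(V(\boldsymbol\lambda))$, and
$$s_n\langle\lambda_1,x_1,\lambda_2,\dots,x_{n-1},\lambda_n\rangle=\langle\lambda_n,x_{n-1}^*,\dots,\lambda_2,x_1^*,\lambda_1\rangle.$$
In particular, $\sigma^{dr}[v_\lambda\otimes xv_\mu]=(-1)^{|\beta|}[v_\mu\otimes x^*v_\lambda]$ for $x\in U^-_\beta$.

We regard each $B(\lambda)$ as a subset of $B(\infty)$. An element of a crystal is *highest* if every $\tilde e_i$ kills it. We write $b_\lambda$ for the highest element of $B(\lambda)$.

**Theorem B (crystal limit).** Let $(L,B)$ and $(L',B')$ be crystal bases of two objects of $\mathcal O$.

1. We have $\sigma^{dr}(L\otimes L')=L'\otimes L$.
2. There is a crystal isomorphism $\sigma^c:B\otimes B'\to B'\otimes B$ such that, modulo $q^{-1}$,
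$$\sigma^{dr}(b\otimes b')=(-1)^{|\lambda+\mu-\nu|}\sigma^c(b\otimes b').$$
Here $\lambda,\mu,\nu$ are the highest weights of the components containing $b$, $b'$ and $b\otimes b'$.
3. The maps $\sigma^c$ form a coboundary structure on crystals. If $b_\lambda\otimes c\in B(\lambda)\otimes B(\mu)$ is highest, then $c^*\in B(\lambda)$ and $\sigma^c(b_\lambda\otimes c)=b_\mu\otimes c^*$.

Let $\{G(b)\}_{b\in B(\boldsymbol\lambda)}$ be the canonical basis of $V(\boldsymbol\lambda)$, whose construction is recalled in §6. Suppose $b$ lies in the component with highest element $b_0$, of weight $\nu$, and corresponds to $b'\in B(\nu)$. Define $G^\circ(b)$ to be the image of $G(b')$ under the module map
$$V(\nu)\to V(\boldsymbol\lambda),\qquad v_\nu\mapsto[G(b_0)].$$

**Theorem C (exact form).** The vectors $G^\circ(b)$ form an $\mathcal A_\infty$-basis of $L(\boldsymbol\lambda)$ lifting $B(\boldsymbol\lambda)$. If the component of $b$ has depth $\beta$, then, as an equality over $\mathbb Q(q)$,
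$$s_n^{dr}\,G^\circ(b)=(-1)^{|\beta|}\,G^\circ(s_n^cb).$$
Here $s_n^c$ is the reversal defined by $\sigma^c$.

**Theorem D (classification).** The cactus constraints on $\mathcal O$ are exactly the maps given on the $V(\nu)$-isotypic component of $V(\lambda)\otimes V(\mu)$ by $\sigma$ times
$$\kappa(\lambda,\mu)\,\chi(\lambda+\mu-\nu)\,\frac{g(\nu)}{g(\lambda)g(\mu)}.\tag{3}$$
Here $\kappa$ is a bicharacter of $P/Q$, $\chi$ is a character of $Q$, and $g$ is a function on $P^+$, all with values in $\mathbb K^\times$.

Exactly $2^{|I|}$ coboundary structures send $v_\lambda\otimes v_\mu$ to $v_\mu\otimes v_\lambda$ for all $\lambda,\mu$. They are given by $\kappa=g=1$ and $\chi(\alpha_i)=\pm1$. Each of them therefore has crystal limit $\sigma^c$ up to signs.

**Theorem E (uniqueness).** The only cactus constraint on the category of crystals is $\sigma^c$.

### 1.4. What is new

Theorem B is new outside finite type, and it provides the extension sought in [T1, T2]. It also gives an algebraic proof of Savage's theorem and extends that theorem to generalized Kac–Moody algebras. Theorems A and C strengthen [KT2, Theorem 9.2] even in finite type, replacing a congruence by an equality. Theorem D is new outside finite type. To my knowledge, Theorem E has not been proved before even for general finite type.

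Several ideas are borrowed:

* Computing the braiding from an extreme tensor component is used in [T2].
* The vectors $w(x_1,\dots,x_{n-1})$ are in the spirit of the framed realization of tensor products [Li, FH].
* The construction in §6 follows Lusztig [L, Chapters 24 and 27] and Bao–Wang [BW].
* The normalization step in §7 follows the strategy of [NT].

Finite type precedents for Theorem C include Lusztig's rotation theorem for coinvariants [L, §28.2] and the action of the longest permutation on Kazhdan–Lusztig bases by evacuation [BZ, St].

## 2. Quoted results

Facts (F1)–(F5) are in [K1] for Kac–Moody algebras and in [JKK] in general, except where indicated. Our conventions are obtained from theirs by $q\mapsto q^{-1}$. For imaginary $i$ one sets $F_i^{(k)}=F_i^k$, and then $\tilde f_i=F_i$.

**(F1)** The category $\mathcal O$ is closed under tensor products, and each object is a direct sum of modules $V(\lambda)$. The annihilator of $v_\lambda$ in $U^-$ is the left ideal generated by the $F_i^{\lambda(h_i)+1}$ for real $i$ and the $F_i$ with $\lambda(h_i)=0$. In particular, $U^-_\beta\to V(\lambda)_{\lambda-\beta}$ is bijective if $\lambda(h_i)\ge|\beta|$ for all $i$.

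**(F2)** Applying the $\tilde f_i$ to $v_\lambda$ generates a crystal basis $(L(\lambda),B(\lambda))$ of $V(\lambda)$. Every crystal basis $(L,B)$ of an object of $\mathcal O$ is isomorphic to a direct sum of these.

Kashiwara's proof of the second assertion is formal and applies in our generality. For a maximal weight $\lambda$, lifts of the elements of $B$ of weight $\lambda$ generate a sum $(L_1,B_1)$ of copies of $(L(\lambda),B(\lambda))$. A vector of $L_1/q^{-1}L_1$ of weight other than $\lambda$ that is killed by all $\tilde e_i$ is zero. Descending induction on weights then shows that the $V(\lambda)$-isotypic projection maps $L$ into $L_1$ and kills $B\setminus B_1$. So $(L_1,B_1)$ splits off, and one repeats.

**(F3)** A tensor product of crystal bases is a crystal basis. Put $\varepsilon_i(c)=\max\{k:\tilde e_i^kc\ne0\}$. The tensor product rule shows that every highest element of $B(\lambda)\otimes B$ has the form $b_\lambda\otimes c$, and that
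$$\tilde e_i(b_\lambda\otimes c)=\begin{cases}b_\lambda\otimes\tilde e_ic&\text{if }\lambda(h_i)=0,\text{ or if $i$ is real and }\varepsilon_i(c)>\lambda(h_i),\\0&\text{otherwise.}\end{cases}$$

**(F4)** The map $x\mapsto xv_\lambda$ sends $L(\infty)$ onto $L(\lambda)$. On residues, it maps the elements of $B(\infty)$ that it does not kill bijectively onto $B(\lambda)$. Moreover, $L(\infty)^*=L(\infty)$ and $B(\infty)^*=B(\infty)$. The last equality is due to Kashiwara [K2] for Kac–Moody algebras and to Lamprou in general; see [SS, §3].

**(F5)** Let $\mathcal A=\mathbb Q[q,q^{-1}]$, and call a product of elements $F_i^{(k)}$ a *monomial*. Let $V(\lambda)_{\mathcal A}$ be the $\mathcal A$-span of the vectors $xv_\lambda$ with $x$ a monomial. There is a bar involution of $V(\lambda)$, antilinear for $\bar q=q^{-1}$, that fixes these vectors. There is a bar-invariant $\mathcal A$-basis $\{G(b)\}$ of $V(\lambda)_{\mathcal A}$ that is also an $\mathcal A_\infty$-basis of $L(\lambda)$ lifting $B(\lambda)$.

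**(F6)** ([L, Chapters 4 and 32]; [KaTa] in general.) After adjoining a root of $q$, the category $\mathcal O$ has a braiding $\check R=\mathrm{Flip}\circ\Pi\circ\Theta$. Here $\Pi$ acts on $M_\xi\otimes N_\eta$ by $q^{(\xi,\eta)}$, and $\Theta=1+\sum_{\beta>0}\Theta_\beta$ with $\Theta_\beta\in U^+_\beta\otimes U^-_\beta$.

The *category of crystals* consists of the crystals $B$ in (F2). Its morphisms are the weight-preserving maps that commute with all $\tilde e_i$ and $\tilde f_i$.

We record two consequences of (F6). Since $v_\lambda$ is singular,
$$\Theta(v_\lambda\otimes m)=v_\lambda\otimes m,\qquad\check R(v_\lambda\otimes m)=q^{(\lambda,\operatorname{wt}m)}\,m\otimes v_\lambda.\tag{4}$$
Since $\check R$ commutes with $F_i$,
$$\Theta\,(F_i\otimes1+K_i^{-1}\otimes F_i)=(F_i\otimes1+K_i\otimes F_i)\,\Theta.\tag{5}$$

## 3. Cocycles

A *cocycle* is a natural automorphism $J_{M,N}$ of $M\otimes N$ such that
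$$J_{M\otimes N,W}(J_{M,N}\otimes1)=J_{M,N\otimes W}(1\otimes J_{N,W}).\tag{6}$$
We write $J^{(3)}$ for this common value. By naturality, $J_{M\otimes N,W}$ commutes with $f\otimes1$ for every endomorphism $f$ of $M\otimes N$, and similarly on the other side. Hence cocycles form a group.

**Lemma 3.1.** Let $\tau$ be a cactus constraint on a monoidal category, and let $J$ be a natural automorphism of $\otimes$. Then $\tau J$ is a cactus constraint if and only if $J$ is a cocycle.

*Proof.* By naturality of $J$, the two sides of the cactus relation for $\tau J$ are
$$\tau_{N\otimes M,W}(\tau_{M,N}\otimes1)\circ J_{M\otimes N,W}(J_{M,N}\otimes1)$$
and
$$\tau_{M,W\otimes N}(1\otimes\tau_{N,W})\circ J_{M,N\otimes W}(1\otimes J_{N,W}).$$
The factors involving $\tau$ are equal and invertible. ∎

The scalars (3) define a cocycle. Indeed, on the $V(\pi)$-isotypic component of $V(\lambda)\otimes V(\mu)\otimes V(\nu)$, both sides of (6) equal
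$$\kappa(\lambda,\mu)\kappa(\lambda,\nu)\kappa(\mu,\nu)\,\chi(\lambda+\mu+\nu-\pi)\,\frac{g(\pi)}{g(\lambda)g(\mu)g(\nu)}.$$
A braiding is a cactus constraint, by the hexagon axioms and the Yang–Baxter equation. The scalars in (2) have the form (3), with $g=q^{-t}$. Hence $\sigma^{dr}$ and $\sigma$ are cactus constraints.

Both are defined over $\mathbb K$. If $\xi\in\lambda+Q$, $\eta\in\mu+Q$ and $\nu\in\lambda+\mu+Q$, then (1) shows that $(\xi,\eta)+t(\lambda)+t(\mu)-t(\nu)$ is an integer.

By induction on $n$, on the $V(\nu)$-isotypic component of $V(\boldsymbol\lambda)$, of depth $\beta$, we have
$$s_n=(-1)^{|\beta|}s_n^{dr}=(-1)^{|\beta|}\,q^{\sum_kt(\lambda_k)-t(\nu)}\,s_n^{\check R}.\tag{7}$$

## 4. Proof of Theorem A

Put $V(\boldsymbol\lambda)_{\mathcal A}=V(\lambda_1)_{\mathcal A}\otimes_{\mathcal A}\dots\otimes_{\mathcal A}V(\lambda_n)_{\mathcal A}$.

**Lemma 4.1.** The module $V(\boldsymbol\lambda)_{\mathcal A}$ is the $\mathcal A$-span of the vectors $x_0\,w(x_1,\dots,x_{n-1})$ with all $x_k$ monomials.

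*Proof.* Let $x$ be a monomial and $m$ a weight vector. By the coproduct formula for divided powers,
$$x(v_\lambda\otimes m)-xv_\lambda\otimes m$$
is an $\mathcal A$-combination of vectors $x'v_\lambda\otimes x''m$. Here $x',x''$ are monomials, and $x'$ has smaller height than $x$.

Let $N_{\mathcal A}$ be a weight-graded $\mathcal A$-submodule of an object of $\mathcal O$, stable under monomials. Induction on the height of $x$ shows that $V(\lambda)_{\mathcal A}\otimes N_{\mathcal A}$ is the span of the vectors $x(v_\lambda\otimes m)$ with $m\in N_{\mathcal A}$. Now use induction on $n$. ∎

Applying $[\,\cdot\,]$ kills the vectors with $x_0\ne1$. This gives the spanning assertion of Theorem A.

**Lemma 4.2.** For $m\in M_\xi$, $m'\in N$ and $x\in U^-_\beta$,
$$[xm\otimes m']=(-1)^{|\beta|}q^{t(\xi-\beta)-t(\xi)}\,[m\otimes x^*m'].$$

*Proof.* Since $[F_i(m\otimes m')]=0$, we have
$$[F_im\otimes m']=-q^{-(\alpha_i,\xi)}[m\otimes F_im'].$$
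By (1), this is the case $x=F_i$. For a product of generators, move them across one at a time. Their order is reversed, and the exponents telescope. ∎

Now take $x_k\in U^-_{\beta_k}$ and put $\beta=\sum_k\beta_k$. Set $w_n=u_n=v_{\lambda_n}$, and for $k<n$ set
$$w_k=v_{\lambda_k}\otimes x_kw_{k+1},\qquad u_k=(x_ku_{k+1})\otimes v_{\lambda_k}.$$
The vectors $w_k$ and $u_k$ have the same weight $\xi_k$. Put $\eta_k=\xi_{k+1}-\beta_k$, so that $\xi_k=\lambda_k+\eta_k$. The reversals are module maps, so (4) and induction give
$$s_n^{\check R}(w_1)=q^{\sum_{k<n}(\lambda_k,\eta_k)}\,u_1.$$

Next set $y_1=v_{\lambda_1}$ and $y_{k+1}=v_{\lambda_{k+1}}\otimes x_k^*y_k$. Put $z_k=(x_ku_{k+1})\otimes y_k$ for $k<n$, and $z_n=y_n$. Then $z_1=u_1$ and $z_{k+1}=u_{k+1}\otimes x_k^*y_k$. By Lemma 4.2,
$$[z_k]=(-1)^{|\beta_k|}q^{t(\eta_k)-t(\xi_{k+1})}[z_{k+1}].$$
Thus $s_n^{\check R}[w_1]=(-1)^{|\beta|}q^e[y_n]$, where by (1)
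$$\begin{aligned}e&=\sum_{k<n}\bigl((\lambda_k,\eta_k)+t(\eta_k)-t(\xi_{k+1})\bigr)\\&=\sum_{k<n}\bigl(t(\xi_k)-t(\lambda_k)-t(\xi_{k+1})\bigr)=t(\xi_1)-\sum_{k=1}^nt(\lambda_k).\end{aligned}$$
By (7), $s_n[w_1]=[y_n]$. This proves Theorem A. ∎

A module map is determined by its values on singular vectors, and $*$ is an involution. The case $n=2$ therefore shows that $\sigma$ and $\sigma^{dr}$ are involutive, so they are coboundary structures. It also confirms that (2) agrees with Drinfeld's definition $\mathrm{Flip}\circ R(R^{op}R)^{-1/2}$ in our generality.

## 5. Proof of Theorem B

**Lemma 5.1.** For any crystal basis $(L,B)$, the projection $[\,\cdot\,]$ preserves $L$. On residues, it fixes the highest elements of $B$ and kills the others.

*Proof.* On $V(\lambda)$ it is the projection onto the highest weight space, so the claim is clear there. Now apply (F2). ∎

By (F2) and naturality, it suffices to treat $V(\lambda)\otimes V(\mu)$. Let $b_\lambda\otimes c$ be a highest element. Choose a homogeneous $x\in L(\infty)$ with residue $c\in B(\mu)\subset B(\infty)$, and put
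$$u_c=[v_\lambda\otimes xv_\mu].$$
By (F4) and Lemma 5.1, $u_c$ lies in $L(\lambda)\otimes L(\mu)$ and has residue $b_\lambda\otimes c$. By Theorem A, (F4) and Lemma 5.1,
$$\sigma(u_c)=[v_\mu\otimes x^*v_\lambda]\in L(\mu)\otimes L(\lambda).\tag{8}$$

Every element of $B(\lambda)\otimes B(\mu)$ is obtained from a highest element by applying operators $\tilde f_i$. By Nakayama's lemma in each weight space, the vectors $\tilde f_{i_1}\cdots\tilde f_{i_r}u_c$ span $L(\lambda)\otimes L(\mu)$. Module maps commute with the Kashiwara operators, so (8) gives
$$\sigma(L(\lambda)\otimes L(\mu))\subset L(\mu)\otimes L(\lambda).$$
Since $\sigma$ is involutive, equality holds, and the induced map $\sigma^c$ on residues is invertible.

In particular, the residue of (8) is nonzero. By (F4) and Lemma 5.1, this forces $c^*\in B(\lambda)$ and forces $b_\mu\otimes c^*$ to be highest. The residue is then $b_\mu\otimes c^*$.

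Since $\sigma^c$ commutes with the Kashiwara operators, it maps $B(\lambda)\otimes B(\mu)$ into $B(\mu)\otimes B(\lambda)$. Being involutive, it is a crystal isomorphism.

For general crystals, $\sigma^c$ is given by this rule on each product of two components, so it is natural. The cactus relation and involutivity for $\sigma^c$ are the residues of the same identities for $\sigma$.

Finally, by (F2), a crystal basis is compatible with the isotypic decomposition. The assertions about $\sigma^{dr}$ therefore follow from (2). ∎

## 6. Proof of Theorem C

We will use the following observation twice.

$(\dagger)$ A bar-invariant element of $\mathcal A\cap\mathcal A_\infty=\mathbb Q[q^{-1}]$ is constant, and hence equals its residue.

### 6.1. The canonical basis

We construct an antilinear, weight-preserving map $\Psi$ on $M=V(\boldsymbol\lambda)$ commuting with the $F_i$, together with a basis $\{G(b)\}$. For $n=1$, use (F5). For $M=V(\lambda_1)\otimes N$, define inductively
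$$\Psi=(\Psi_{V(\lambda_1)}\otimes\Psi_N)\circ\Theta.$$
By (5), $\Psi$ commutes with the $F_i$. By (4), $\Psi(v_{\lambda_1}\otimes m)=v_{\lambda_1}\otimes\Psi_N(m)$. So $\Psi$ fixes every spanning vector in Lemma 4.1. It is therefore an involution preserving $M_{\mathcal A}$.

By the form of $\Theta$, the difference $\Psi(G(a)\otimes G(b))-G(a)\otimes G(b)$ involves only vectors $G(a')\otimes G(b')$ with $\operatorname{wt}a'>\operatorname{wt}a$. Its coefficients lie in $\mathcal A$. The standard triangularity lemma [L, Lemma 24.2.1], applied in each weight space, gives unique $\Psi$-invariant vectors
$$G(a\otimes b)\in G(a)\otimes G(b)+\sum_{\operatorname{wt}a'>\operatorname{wt}a}q^{-1}\mathbb Q[q^{-1}]\,G(a')\otimes G(b').$$
They form an $\mathcal A$-basis of $M_{\mathcal A}$ and an $\mathcal A_\infty$-basis of $L(\boldsymbol\lambda)$ lifting $B(\boldsymbol\lambda)$. In the Kac–Moody case this is the canonical basis of [L, BW], written with our coproduct.

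**Lemma 6.1.** If $\tilde e_ib\ne0$, then $G(b)\in F_iM$. Hence $[G(b)]=0$ unless $b$ is highest.

*Proof.* Suppose $i$ is imaginary. Then $F_iG(\tilde e_ib)=\tilde f_iG(\tilde e_ib)$ is $\Psi$-invariant, lies in $M_{\mathcal A}\cap L(\boldsymbol\lambda)$, and has residue $b$. By $(\dagger)$ it equals $G(b)$.

Suppose $i$ is real. The space $S=\bigoplus_{k\in\mathbb Z}M_{\operatorname{wt}b+k\alpha_i}$ is a finite-dimensional module for the quantum $\mathfrak{sl}_2$ attached to $i$. In the rest of this proof, weights mean $h_i$-weights. Let $S^{>m}$ be the sum of the simple submodules of $S$ of highest weight greater than $m$.

We claim that for each crystal element $a$ belonging to $S$, of weight $m$ and with $\tilde e_ia=0$,
$$G(\tilde f_i^ka)\equiv F_i^{(k)}G(a)\pmod{S^{>m}}\qquad(0\le k\le m).\tag{9}$$

Use descending induction on $m$. By the induction hypothesis, $S^{>m}$ contains $G(b')$ whenever $b'$ lies on an $i$-string of top weight greater than $m$. These vectors span $S^{>m}$, by a dimension count. The remaining $G(b')$ in $S$ therefore give a basis of $S/S^{>m}$.

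In this quotient $E_iG(a)=0$, so $F_i^{(k)}G(a)=\tilde f_i^kG(a)$ there. The coordinates of the left side are bar-invariant elements of $\mathcal A$. The coordinates of the right side lie in $\mathcal A_\infty$, and their residues are the coordinates of $\tilde f_i^ka$. Now $(\dagger)$ proves (9).

Finally, write $b=\tilde f_i^ka$ with $\tilde e_ia=0$ and $k\ge1$. Both $F_i^{(k)}G(a)$ and the weight $m-2k$ part of $S^{>m}$ lie in $F_iS$. Hence so does $G(b)$. ∎

### 6.2. The reversal

Let $b_0$ be highest, of weight $\nu$. By Lemma 5.1, $[G(b_0)]$ lies in $L(\boldsymbol\lambda)$ and has residue $b_0$. The module map $v_\nu\mapsto[G(b_0)]$ commutes with the $\tilde f_i$. It therefore sends $L(\nu)$ into $L(\boldsymbol\lambda)$ and identifies $B(\nu)$ with the component of $b_0$. Thus each $G^\circ(b)$ lifts $b$, and these vectors form a basis of $L(\boldsymbol\lambda)$ by Nakayama's lemma.

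By Lemma 4.1, write $G(b_0)$ as an $\mathcal A$-combination of vectors $x_0w(x_1,\dots,x_{n-1})$ with all $x_k$ monomials. Averaging this expression with its image under $\Psi$, we may take the coefficients to be bar-invariant.

The map $*$ sends monomials to monomials. Theorem A therefore gives $s_n[G(b_0)]=[m]$ for some $\Psi$-invariant $m\in V(\lambda_n,\dots,\lambda_1)_{\mathcal A}$. Expand $m$ in the canonical basis and apply Lemma 6.1. We get
$$s_n[G(b_0)]=\sum_{b'\text{ highest}}a_{b'}\,[G(b')],\qquad a_{b'}=\overline{a_{b'}}\in\mathcal A.$$

By §5, the left side lies in the crystal lattice and has residue $s_n^cb_0$. The vectors $[G(b')]=G^\circ(b')$ on the right are part of a basis of that lattice. So each $a_{b'}$ lies in $\mathcal A_\infty$, with residue $1$ if $b'=s_n^cb_0$ and $0$ otherwise. By $(\dagger)$,
$$s_n[G(b_0)]=[G(s_n^cb_0)].$$
Since $s_n$ is a module map and $s_n^c$ is a crystal isomorphism, $s_nG^\circ(b)=G^\circ(s_n^cb)$ for every $b$. Theorem C follows from (7). ∎

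**Remark.** One cannot ask for a single basis permuted up to signs by Drinfeld's action of the whole cactus group. For the two-dimensional representation $V$ of $U_q(\mathfrak{sl}_2)$, the trace of $(\sigma^{dr}\otimes1)(1\otimes\sigma^{dr})$ on $V^{\otimes3}$ is $8/(q+q^{-1})^2$, which is not an integer.

## 7. Proof of Theorem D

By §3, we must show that every cocycle $J$ on $\mathcal O$ has the form (3).

Write $H(\lambda,\mu)_\beta$ for the space of singular vectors of depth $\beta$ in $V(\lambda)\otimes V(\mu)$. It consists of the vectors $\langle\lambda,x,\mu\rangle$ with $x\in U^-_\beta$. The space $H(\lambda,\mu)_{\alpha_i}$ is one-dimensional if $\lambda(h_i)>0$ and $\mu(h_i)>0$, and it is zero otherwise.

Define $\omega(\lambda,\mu)\in\mathbb K^\times$ by $J(v_\lambda\otimes v_\mu)=\omega(\lambda,\mu)\,v_\lambda\otimes v_\mu$. By (6), $\omega$ is a 2-cocycle on the monoid $P^+$.

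### 7.1. Identities in a triple product

Let $X=V(\lambda)\otimes V(\mu)\otimes V(\nu)$. Let $p^L_\gamma$ be the projection of $X$ given by the depth $\gamma$ isotypic component of the first two factors. Define $p^R_\gamma$ in the same way using the last two factors. By naturality and the two expressions in (6), $J^{(3)}$ commutes with every $p^L_\gamma$ and every $p^R_\gamma$.

Let
$$\iota^L:V(\lambda+\mu)\otimes V(\nu)\to X,\qquad\iota^R:V(\lambda)\otimes V(\mu+\nu)\to X$$
be induced by $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$ and $v_{\mu+\nu}\mapsto v_\mu\otimes v_\nu$. These maps are injective, with images $p_0^LX$ and $p_0^RX$. They satisfy
$$\iota^L\langle\lambda+\mu,x,\nu\rangle=\langle\lambda,1,\mu,x,\nu\rangle,\qquad\iota^R\langle\lambda,x,\mu+\nu\rangle=\langle\lambda,x,\mu,1,\nu\rangle,$$
and
$$J^{(3)}\iota^L=\omega(\lambda,\mu)\,\iota^LJ,\qquad J^{(3)}\iota^R=\omega(\mu,\nu)\,\iota^RJ.\tag{10}$$

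For nonzero $u\in H(\mu,\nu)_\beta$ and $u'\in H(\lambda,\mu)_\beta$, naturality gives
$$\begin{aligned}J^{(3)}(v_\lambda\otimes u)&=\omega(\lambda,\mu+\nu-\beta)\,v_\lambda\otimes Ju,\\ J^{(3)}(u'\otimes v_\nu)&=\omega(\lambda+\mu-\beta,\nu)\,Ju'\otimes v_\nu.\end{aligned}\tag{11}$$

For $x\in U^-_\beta$ we have
$$\begin{aligned}p^R_\beta\langle\lambda,1,\mu,x,\nu\rangle&=v_\lambda\otimes\langle\mu,x,\nu\rangle,\\ p^L_\beta\langle\lambda,x,\mu,1,\nu\rangle&=\langle\lambda,x,\mu\rangle\otimes v_\nu.\end{aligned}\tag{12}$$
The first identity holds because the depth $\beta$ projection agrees with $[\,\cdot\,]$ on the weight space of weight $\mu+\nu-\beta$. For the second, Lemma 4.2 shows that $\langle\lambda,x,\mu,1,\nu\rangle$ and $\langle\lambda,x,\mu\rangle$ are multiples of $[x^*v_\lambda\otimes v_\mu\otimes v_\nu]$ and $[x^*v_\lambda\otimes v_\mu]$ by the same scalar. The same reasoning then applies.

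Suppose $\nu(h_i)>0$. Then $v_\mu\otimes F_iv_\nu$ is not singular, so it equals $aF_i(v_\mu\otimes v_\nu)$ plus a singular vector, with $a\ne0$. Hence
$$p_0^R\langle\lambda,x,\mu,F_i,\nu\rangle=a\,\langle\lambda,xF_i,\mu,1,\nu\rangle.\tag{13}$$

**Lemma 7.1.** Let $\beta>0$, and suppose $\lambda(h_i),\mu(h_i),\nu(h_i)\ge|\beta|$ for all $i$. Then $p_0^LX\cap p_0^RX$ contains no nonzero singular vector of depth $\beta$.

*Proof.* Consider the map
$$(U^-)^{\otimes3}\to X,\qquad x_0\otimes x\otimes y\mapsto x_0\,w(x,y).$$
It is surjective by Lemma 4.1. In degree $\beta$ the two sides have equal dimension by (F1), so it is bijective there. It intertwines left multiplication on the first factor with the action of $U^-$ on $X$.

Consequently $x\otimes y\mapsto\langle\lambda,x,\mu,y,\nu\rangle$ is injective on the degree $\beta$ part of $U^-\otimes U^-$. The singular vectors of depth $\beta$ in $p_0^LX$ and in $p_0^RX$ are the images of $1\otimes U^-_\beta$ and $U^-_\beta\otimes1$. These two subspaces intersect in zero. ∎

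### 7.2. Reduction to $\omega=1$

The function $\phi(\lambda,\mu)=\omega(\lambda,\mu)/\omega(\mu,\lambda)$ is the commutator of a 2-cocycle on a commutative monoid. It is therefore an alternating bicharacter. It extends to the group completion $P$ of $P^+$.

Take $\lambda=\mu=\nu$ with $\lambda(h_i)>0$. Put $u=\langle\lambda,F_i,\lambda\rangle$ and $z=\langle\lambda,1,\lambda,F_i,\lambda\rangle$. By one-dimensionality, $u$ is an eigenvector of $J$. By (10), $z$ is an eigenvector of $J^{(3)}$. By (12) and (13),
$$p^R_{\alpha_i}z=v_\lambda\otimes u,\qquad p^L_{\alpha_i}p^R_0z=a\,u\otimes v_\lambda.$$
These two nonzero vectors have the same eigenvalue as $z$. So (11) gives
$$\omega(\lambda,2\lambda-\alpha_i)=\omega(2\lambda-\alpha_i,\lambda).$$
Thus $\phi(\lambda,\alpha_i)=1$. The dominant weights with $\lambda(h_i)>0$ generate $P$, so $\phi$ descends to $P/Q$.

Write $P/Q$ as a direct sum of cyclic groups with generators $\gamma_r$. Define a bicharacter by $\kappa(\gamma_r,\gamma_s)=\phi(\gamma_r,\gamma_s)$ for $r<s$, and $\kappa(\gamma_r,\gamma_s)=1$ for $r\ge s$. Its commutator is $\phi$. After dividing $J$ by the cocycle defined by $\kappa$, we may assume that $\omega$ is symmetric.

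The extension of $P^+$ by $\mathbb K^\times$ defined by $\omega$ is now a commutative monoid. We have
$$P^+=\bigoplus_i\mathbb N\Lambda_i\oplus\{\xi\in P:\xi(h_i)=0\text{ for all }i\},$$
and the last summand is a free abelian group. Lifting free generators therefore splits the extension. So $\omega(\lambda,\mu)=g(\lambda+\mu)/(g(\lambda)g(\mu))$ for some $g$. After dividing $J$ by the cocycle defined by $g$, we have $\omega=1$.

### 7.3. The case $\omega=1$

We show that $J$ acts in depth $\beta$ by $\chi(\beta)$, for a character $\chi$ of $Q$.

By (10), (11) and (12), there are surjections commuting with $J$:
$$H(\lambda+\mu,\nu)_\beta\twoheadrightarrow H(\mu,\nu)_\beta,\qquad H(\lambda,\mu+\nu)_\beta\twoheadrightarrow H(\lambda,\mu)_\beta.\tag{14}$$
Hence $J$ acts on all nonzero spaces $H(\lambda,\mu)_{\alpha_i}$ by one scalar, which we call $\chi(\alpha_i)$. After dividing $J$ by the cocycle defined by $\chi$, we may assume that $J=1$ in all depths of height at most $1$.

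We now prove that $J=1$ in depth $\beta$, for all highest weights, by induction on $|\beta|\ge2$. Choose $\lambda,\mu,\nu$ as in Lemma 7.1, and put $D=J^{(3)}-1$.

Suppose $0<\gamma<\beta$. Then $D$ kills the singular vectors of depth $\beta$ in $p^L_\gamma X$ and in $p^R_\gamma X$. Indeed, on such a vector the two factors on the corresponding side of (6) act in depths $\gamma$ and $\beta-\gamma$, where $J=1$ by induction.

Take $x\in U^-_{\beta-\alpha_i}$ and put $z=\langle\lambda,x,\mu,F_i,\nu\rangle$. We have $z=p_0^Rz+p^R_{\alpha_i}z$, so
$$Dz=Dp_0^Rz\in p_0^RX.$$
By Lemma 4.2, $z$ is also a multiple of $[(x^*v_\lambda\otimes v_\mu)\otimes F_iv_\nu]$. Thus $p^L_\gamma z=0$ unless $\gamma\le\beta-\alpha_i$, and so
$$Dz=Dp_0^Lz\in p_0^LX.$$
Lemma 7.1 gives $Dz=0$. By (13) and (10),
$$0=Dp_0^Rz=a\,\iota^R(J-1)\langle\lambda,xF_i,\mu+\nu\rangle.$$
As $i$ and $x$ vary, the elements $xF_i$ span $U^-_\beta$. So $J=1$ on $H(\lambda,\mu+\nu)_\beta$. By (14), the same holds for arbitrary dominant weights. This completes the induction and proves the classification.

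The constraint $\sigma J$ sends $v_\lambda\otimes v_\mu$ to $v_\mu\otimes v_\lambda$ for all $\lambda,\mu$ exactly when $\omega=1$. We have shown that it then equals $\chi(\beta)\sigma$ in depth $\beta$. Every $\alpha_i$ occurs as a depth, so $\chi$ is unique, and the constraint is involutive exactly when $\chi(\alpha_i)^2=1$ for all $i$. ∎

## 8. Proof of Theorem E

By Theorem B and Lemma 3.1, it suffices to show that every cocycle $J$ on crystals is trivial. For this it is enough to show that $J$ fixes each highest element $b_\mu\otimes c\in B(\mu)\otimes B(\nu)$.

Write $J(b_\mu\otimes c)=b_\mu\otimes j_\mu(c)$, and put $\beta=\nu-\operatorname{wt}c$. We use induction on $|\beta|$, for all $\mu$ and $\nu$ at once.

If $\beta\in\mathbb N\alpha_i$ for some $i$, then $c$ is the only element of $B(\nu)$ of its weight, so $j_\mu(c)=c$. In particular, $J$ fixes every tensor product of two highest elements.

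Whenever $z=b_\lambda\otimes b_\mu\otimes c$ is highest, the left side of (6) and the embedding $B(\lambda+\mu)\to B(\lambda)\otimes B(\mu)$ give
$$J^{(3)}z=b_\lambda\otimes b_\mu\otimes j_{\lambda+\mu}(c).\tag{15}$$
If $b_\mu\otimes c$ is itself highest, then $z$ is highest for every $\lambda$, and the right side of (6) gives $J^{(3)}z=b_\lambda\otimes b_\mu\otimes j_\mu(c)$. Thus $j_{\lambda+\mu}(c)=j_\mu(c)$. It follows that $j(c)=j_\mu(c)$ is the same for all $\mu$ such that $b_\mu\otimes c$ is highest.

Now let $\beta\ne0$, and choose $i$ with $k=\varepsilon_i(c)>0$. Choose $\mu$ with $\mu(h_i)=0$ and $\mu(h_l)\ge|\beta|$ for $l\ne i$. Choose $\lambda$ with $\lambda(h_l)\ge|\beta|$ for all $l$. By (F3), the elements
$$d=b_\mu\otimes\tilde e_i^kc\qquad\text{and}\qquad z=b_\lambda\otimes b_\mu\otimes c$$
are highest, and $b_\mu\otimes c=\tilde f_i^kd$.

By induction, $J$ fixes $d$, and hence fixes $b_\mu\otimes c$. Let $C\cong B(\operatorname{wt}d)$ be the component of $d$. Then $z=b_\lambda\otimes\tilde f_i^kd$ is a highest element of $B(\lambda)\otimes C$ of depth $k\alpha_i$, so $J_{B(\lambda),C}$ fixes it. The right side of (6) therefore fixes $z$. By (15), $j(c)=c$. ∎
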